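\documentclass[12pt]{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Every finite union-closed family with a nonempty member has an element lying in at least a proportion $\frac{3-\sqrt5}{2}$ of its sets. We give a short, self-contained proof of this known theorem. We keep Gilmer's entropy argument and derive the analytic inequality behind it from two explicit identities. The first is a sum of squares. The second, which is the new ingredient, writes the gap in Boppana's entropy inequality as a square times a positive integral. The proof takes no derivatives, solves no extremal problem, and needs no computer.
\end{abstract}

\title{A short proof of the golden ratio bound for union-closed families}
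\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

We give a simpler proof of the following theorem, which is \cite[Theorem 1]{Sawin} and was also obtained in \cite{AHS,CL}; see also \cite{Pebody}.

\begin{theorem}\label{main}
Let $\mathcal F$ be a union-closed family of subsets of $[n]$ with at least one nonempty member. Then some $i\in[n]$ belongs to at least $\frac{3-\sqrt5}{2}|\mathcal F|$ members of $\mathcal F$.
\end{theorem}

(The hypothesis excludes only the empty family and $\{\emptyset\}$.) We deduce Theorem \ref{main} from Theorem \ref{entropy}, that from Lemma \ref{two}, and that from Lemma \ref{one}. Logarithms are natural, $H$ denotes the entropy of a random variable, and $h(x)=-x\log x-(1-x)\log(1-x)$, with $h(0)=h(1)=0$. We write $\phi=\frac{\sqrt5+1}{2}$ and $\psi=\frac{\sqrt5-1}{2}$, so that
\[ \phi\psi=1,\qquad \phi=1+\psi,\qquad \psi^2=1-\psi=2-\phi=\frac{3-\sqrt5}{2}. \]

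\begin{theorem}\label{entropy}
Let $A$ and $B$ be independent, identically distributed random subsets of $[n]$, and suppose that $\Pr[i\in A]\le u$ for every $i$. Then
\[ H(A\cup B)\ge \phi\,(1-u)\,H(A). \]
\end{theorem}

\begin{lemma}\label{two}
For $x,y\in[0,1]$ we have $2h(xy)\ge\phi\,\bigl(x\,h(y)+y\,h(x)\bigr)$.
\end{lemma}

\begin{lemma}\label{one}
For $0<x<1$ we have
\[ \frac{h(x^2)-\phi\,x\,h(x)}{x^2(1-x)}=(1-\phi x)^2\int_0^1\frac{(t-\psi^2)(\psi+tx)}{(1-t+tx)(1-tx^2)(1+x-tx)}\,dt, \]
and the integral is positive. In particular, $h(x^2)\ge\phi\,x\,h(x)$.
\end{lemma}

The entropy method used here is due to Gilmer \cite{Gilmer}, who obtained the constant $0.01$. Theorem \ref{entropy} and Lemma \ref{two} appear in the work of Chase and Lovett \cite{CL}, and our deductions of Theorems \ref{main} and \ref{entropy} are their version of Gilmer's argument. The inequality $h(x^2)\ge\phi xh(x)$ is due to Boppana \cite{Boppana}. Constants slightly larger than $\frac{3-\sqrt5}{2}$ can be reached by harder arguments with dependent samples \cite{Sawin,Yu,Cambie,Liu,Jiang,CS}, which we do not revisit.

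The difficulty of Theorem \ref{main} lies in the analytic inequality. Sawin \cite{Sawin} and Alweiss, Huang, and Sellke \cite{AHS} minimize over probability measures on $[0,1]$, and then finish by counting zeros and by computer, respectively. The simplest earlier route that we know has two stages. First, Chase and Lovett reduce Lemma \ref{two} to the case $x=y$ by extending a ratio continuously to the closed square and analyzing an interior minimizer. Second, one proves Boppana's inequality. Boppana \cite{Boppana} computes a third derivative, bounds its number of zeros, applies Rolle's theorem three times, and locates five zeros of the original function, counted with multiplicity. Ho \cite{Ho}, who proves a more general inequality, instead computes the endpoint limits of a ratio and finds its critical points from the unimodality of an auxiliary function.

We replace each stage by an identity. For the first, we keep Chase and Lovett's idea of working with $h(x)/x$ and expand this function in a series, which makes the reduction a sum of squares. The series is standard, and is used for a related purpose in \cite{Jiang}. For the second we use the identity of Lemma \ref{one}, which we have not found in the literature.

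The idea behind Lemma \ref{one} is to express $h(x^2)-\phi xh(x)$ through the three quantities $-\log x$, $-\log(1-x^2)$, and $\log(1+x)$, which coincide at $x=\psi$. Each is the integral of the reciprocal of a linear function. When the three integrands are added, the double zero at $x=\psi$ is already present before integrating, and the numerator splits into linear factors.

\begin{example}
The constant $\phi$ cannot be increased in any of these inequalities. Indeed $h(\psi^2)=h(\psi)$, so Lemma \ref{two} is an equality at $x=y=\psi$. Likewise, Theorem \ref{entropy} is an equality in Gilmer's example, where $A$ contains each element independently with probability $u=\psi^2$.
\end{example}

For $u\ge\psi^2$, Theorem \ref{entropy} is the sharp bound of \cite[Theorem 2]{Sawin}. For $u<\psi^2$ that result has a better factor, which Theorem \ref{main} does not require and which we do not reprove.

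\section{Proofs}

We use three standard facts about entropy: the chain rule, the bound $H(Z)\le\log N$ when $Z$ takes at most $N$ values, and the inequality $H(Z\mid f(W))\ge H(Z\mid W)$.

\begin{proof}[Proof of Theorem \ref{main} using Theorem \ref{entropy}]
If $|\mathcal F|=1$, any element of the only member will do. Otherwise, let $A$ and $B$ be independent and uniform on $\mathcal F$, and put $u=\max_i\Pr[i\in A]$. Since $A\cup B$ takes its values in $\mathcal F$,
\[ \log|\mathcal F|\ge H(A\cup B)\ge\phi(1-u)H(A)=\phi(1-u)\log|\mathcal F|. \]
As $\log|\mathcal F|>0$, this gives $u\ge1-\psi=\frac{3-\sqrt5}{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy} using Lemma \ref{two}]
For a set $S$, let $S_i$ be the indicator of $i\in S$, and let $S_{<i}=S\cap[i-1]$. Fix $i$ and put
\[ X=\Pr[i\notin A\mid A_{<i}],\qquad Y=\Pr[i\notin B\mid B_{<i}]. \]
These random variables are independent and identically distributed, with $\mathbb E[X]\ge1-u$ and $\mathbb E[h(X)]=H(A_i\mid A_{<i})$. Given $A_{<i}$ and $B_{<i}$, the probability that $i\notin A\cup B$ is $XY$. Since $A_{<i}$ and $B_{<i}$ determine $(A\cup B)_{<i}$, Lemma \ref{two} gives
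\begin{align*}
H\bigl((A\cup B)_i\mid(A\cup B)_{<i}\bigr)&\ge H\bigl((A\cup B)_i\mid A_{<i},B_{<i}\bigr)=\mathbb E[h(XY)]\\
&\ge\phi\,\mathbb E[X]\,\mathbb E[h(X)]\ge\phi(1-u)H(A_i\mid A_{<i}).
\end{align*}
Sum over $i$ and apply the chain rule to both sides.
\end{proof}

\begin{proof}[Proof of Lemma \ref{two} using Lemma \ref{one}]
Both sides vanish if $xy=0$, so let $x,y\in(0,1]$. Put $g(x)=h(x)/x$. The power series of $\log(1-x)$ gives
\[ g(x)=1-\log x-\sum_{k\ge1}\frac{x^k}{k(k+1)}, \]
which also holds at $x=1$, where both sides are $0$. Hence
\begin{equation}\label{squares}
2g(xy)=g(x^2)+g(y^2)+\sum_{k\ge1}\frac{(x^k-y^k)^2}{k(k+1)}.
\end{equation}
We have $g(x^2)\ge\phi g(x)$, by Lemma \ref{one} for $x<1$ and trivially for $x=1$, and similarly for $y$. So $2g(xy)\ge\phi\,(g(x)+g(y))$. Now multiply by $xy$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{one}]
For $t\in[0,1]$ put
\[ p=1-t+tx,\qquad q=1-tx^2,\qquad r=1+x-tx. \]
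These are positive, decreasing functions of $t$, and $r=xp+q$. Expanding $h$ and substituting $\log(1-x)=\log(1-x^2)-\log(1+x)$, we get
\begin{align*}
\frac{h(x^2)-\phi xh(x)}{x^2(1-x)}
&=\psi^2\,\frac{-\log x}{1-x}+(1-\psi x)\,\frac{-\log(1-x^2)}{x^2}-\phi\,\frac{\log(1+x)}{x}\\
&=\int_0^1\left(\frac{\psi^2}{p}+\frac{1-\psi x}{q}-\frac{\phi}{r}\right)dt.
\end{align*}
Put the integrand over the denominator $pqr$. Since $r=xp+q$, its numerator is
\[ \psi^2q^2-\psi(1+\psi^2x)\,pq+x(1-\psi x)\,p^2=\bigl(\psi q-xp\bigr)\bigl(\psi q-(1-\psi x)p\bigr). \]
The two factors are
\begin{align*}
\psi q-xp&=(\psi-x)+tx(1-\phi x)=(1-\phi x)(\psi+tx),\\
\psi q-(1-\psi x)p&=(\psi x-\psi^2)+t(1-\phi x)=(1-\phi x)(t-\psi^2).
\end{align*}
This proves the identity.

The function $w(t)=(\psi+tx)/(pqr)$ is positive and increasing on $[0,1]$. Therefore $(t-\psi^2)w(t)\ge(t-\psi^2)w(\psi^2)$ on both sides of $t=\psi^2$, and
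\begin{equation}\label{positive}
\int_0^1(t-\psi^2)\,w(t)\,dt\ge\left(\tfrac12-\psi^2\right)w(\psi^2)>0.
\end{equation}
\end{proof}

\section{A Remainder Term}

The proof of Theorem \ref{main} is now complete. Because it rests on identities, it also measures how far Lemma \ref{two} is from equality.

\begin{proposition}
For $x,y\in[0,1]$, the difference $2h(xy)-\phi\,(xh(y)+yh(x))$ is at least
\[ xy\left(\frac{(x-y)^2}{2}+\frac{(1-x)(1-\phi x)^2+(1-y)(1-\phi y)^2}{30}\right). \]
In particular, equality holds in Lemma \ref{two} exactly when $xy=0$, $x=y=\psi$, or $x=y=1$.
\end{proposition}

\begin{proof}
We may assume $xy>0$. In \eqref{positive} we have $w(\psi^2)\ge w(0)\ge\psi/2$, and $(\frac12-\psi^2)\frac{\psi}{2}>\frac1{30}$. Thus
\[ g(x^2)-\phi g(x)\ge\tfrac1{30}(1-x)(1-\phi x)^2 \]
for $x\in(0,1]$. Insert this and the same bound for $y$ into \eqref{squares}, keep only the term $k=1$ of the sum, and multiply by $xy$. The resulting lower bound vanishes only in the cases listed, and in each of them Lemma \ref{two} is an equality.
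\end{proof}

Ho \cite{Ho} proved that $\alpha_kh(x^k)\ge x^{k-1}h(x)$ for real $k>1$ and $x\in[0,1]$, where $\alpha_k$ is the positive solution of $\alpha(1+\alpha)^{k-1}=1$. Boppana's inequality is the case $k=2$, which suggests the following.

\begin{question}
For integers $k\ge3$, does $\alpha_kh(x^k)-x^{k-1}h(x)$ have an integral representation as simple as that of Lemma \ref{one}?
\end{question}

\end{document}
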